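\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\Delta}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Whitney and Jackson constants in $L_p$]{Best approximations and moduli of smoothness of large order: the Whitney and Jackson constants in $L_p$, $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A10, 41A17, 41A25, 41A44, 42A10}
\keywords{spaces $L_p$, $0<p<1$, moduli of smoothness, Whitney constants, Jackson inequality, sharp constants}

\begin{abstract}
Let $W_k(p)$ be the least constant in Whitney's inequality
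$$
E_{k-1}(f)_p\le W_k(p)\,\w_k(f,1/k)_p,\qquad f\in L_p[0,1].
$$
It is proved that, for every $0<p<\infty$, the numbers $W_k(p)$ tend to $1$ faster than any power of $1/k$. In particular, the Whitney constants are bounded in $L_p$, $0<p<1$, although in these spaces each of them exceeds $1$. The same asymptotically sharp constant is obtained in Jackson's inequality for algebraic polynomials, uniformly in the degree. For trigonometric approximation in $L_p$, $0<p<1$, the best Jackson constant is found up to a power of $k$. The main tool is a median correction, which takes the place of the Steklov means.
\end{abstract}

\maketitle

\section{Introduction}

All functions in this paper are real-valued, and $\|\cdot\|_p$, $0<p<\infty$, is the usual (quasi-)norm on a compact interval or on the circle $\T$. For $k\in\N$ put
$$
\D_h^kf(x)=\sum_{j=0}^k(-1)^j\binom kj f(x+jh),\qquad
\w_k(f,\delta)_p=\sup_{0<h\le\delta}\|\D_h^kf\|_p .
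$$
On an interval, the norm of a difference is taken over those $x$ for which all its nodes lie in the interval. We write $\mathcal P_n$ for the algebraic polynomials of degree at most $n$, $E_n(f)_p$ for the distance from $f$ to $\mathcal P_n$ in $L_p$, and $\widetilde E_n(f)_p$ for the corresponding distance to the trigonometric polynomials.

Approximation theory on an interval rests on the inequality
\begin{equation}\label{wh}
E_{k-1}(f)_p\le W\,\w_k(f,1/k)_p,\qquad f\in L_p[0,1].
\end{equation}
It is due to Whitney~\cite{Wh} in the uniform norm, to Brudnyi~\cite{Br} for $p\ge1$, and to Storozhenko~\cite{St} for $0<p<1$. Let $W_k(p)$ be the least admissible $W$. The first estimates of these constants grew very rapidly with $k$. Sendov conjectured that $W=1$ suffices in the uniform norm~\cite{Se82}, and he proved the bound $6$ in~\cite{Se87}. It was lowered to about $2$ in~\cite{Kr} and~\cite{GKS}. Bounds independent of $k$ are also known for $1\le p<\infty$ (see~\cite{ST} and~\cite{KK}), but they stay far from $1$.

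These results are obtained by averaging differences over the step. If $0<p<1$, an average of functions that are small in $L_p$ need not be small, and the method breaks down. As far as we know, the boundedness of $W_k(p)$ has not been decided for any $p<1$. The dependence on $k$ is likewise uncontrolled in the Jackson inequalities for polynomials and splines (\cite{SO}, \cite{DLY}, \cite{Os}). It passes from there to later results, such as Kolomoitsev's estimates~\cite{Ko} for a function and its derivatives, which were our starting point.

We show that for all $0<p<\infty$ and $N>0$
\begin{equation}\label{main}
1\le W_k(p)\le 1+C_{p,N}\,k^{-N},\qquad k\in\N
\end{equation}
(see Theorem~\ref{thA} and Proposition~\ref{sharpA}). Thus Sendov's boundedness theorem holds in every $L_p$, and the limit of the Whitney constants is $1$. The value of the limit appears to be new for $p\ge1$ as well. If $p<1$, the remainder in~\eqref{main} cannot be dropped, since $W_k(p)>1$ for every $k$. We also prove the Jackson inequality
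$$
E_n(f)_p\le(1+C_{p,N}\,k^{-N})\,\w_k(f,67/n)_p,\qquad n\ge k,
$$
in which the factor cannot be less than $1$ for any $k$ and $n$.

The constant $1$ is produced by the endpoints, and the periodic case looks different. Foucart, Kryakin and Shadrin~\cite{FKS} showed that, in the uniform norm, the best Jackson constant for the step $\pi/n$ equals $2^{-k}$ up to a power of $k$. Their method is again linear. For $0<p<1$ the inequality itself goes back to~\cite{SKO}, \cite{Iv} and~\cite{SO}. We prove that the least $J$ in
$$
\widetilde E_{n-1}(f)_p\le J\,\w_k(f,\alpha/n)_p,\qquad 0<p<1,\quad 0<\alpha\le\pi,
$$
equals $(2\sin\frac\alpha2)^{-k}$ up to a power of $k$ (see Theorem~\ref{thT} and Proposition~\ref{sharpT}).

The proofs use the following idea. Each central difference at $x$ predicts $f(x)$ from the other nodes, and we replace $f(x)$ by the median of these predictions. This changes $f$ by only about $2^{-k}\w_k(f,\cdot)_p$, while the differences of the new function can be estimated at every point. The device comes from program testing: see Blum, Luby and Rubinfeld~\cite{BLR}, Rubinfeld and Sudan~\cite{RS}, and, for medians, Erg\"un, Kumar and Rubinfeld~\cite{EKR}. Lemma~\ref{median} is a local $L_p$ form of their argument. On an interval we combine it with interpolation in the mean, as used in~\cite{Kr} and~\cite{GKS}. These steps lose powers of $k$. The main part of the work is to confine the losses to smooth terms, which polynomials of degree $k-1$ absorb.

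Section~2 treats the periodic case, including an application to simultaneous approximation. Section~3 treats an interval. Each section ends with a discussion of sharpness. The letter $C$ stands for positive constants that may change from line to line and never depend on $f$, $k$ or $n$.

\section{Trigonometric polynomials. Periodic moduli of large order}

\subsection{The Jackson inequality}

\begin{theorem}\label{thT}
Let $0<p<1$ and $0<\alpha\le\pi$. Then for all $f\in L_p(\T)$ and $k,n\in\N$
\begin{equation}\label{eqT}
\widetilde E_{n-1}(f)_p\le C\,k^{11/p}\Big(2\sin\frac\alpha2\Big)^{-k}\w_k\Big(f,\frac\alpha n\Big)_p,
\end{equation}
where $C$ depends only on $p$ and $\alpha$.
\end{theorem}

We prepare two lemmas, which will also serve in Section~3. For $k\ge2$ put
$$
m=\lceil k/2\rceil,\qquad c_k=\binom km,\qquad
b(u)=\frac{k!}{\Gamma(u+1)\Gamma(k-u+1)} .
$$
Thus $b(j)=\binom kj$ and $2^k/(k+1)\le c_k\le2^k$.

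\begin{lemma}\label{binom}
We have
\begin{gather}
b(k/2+w)\le Cc_ke^{-w^2/k}\quad(|w|\le k/2),\label{b1}\\
b(k/2+w)\ge c_ke^{-3w^2/k}\quad(|w|\le k/4),\qquad b(u)\ge2^u\quad(0\le u\le k/2),\label{b2}\\
b(u)\le(Ck)^{|u-v|}b(v)\quad(-1/2\le u,v\le k+1/2),\label{b3}
\end{gather}
and, for $r\in\N$,
\begin{equation}\label{b4}
\frac{(z/x)^r}{b(z)}\le\frac{C_r\min(x,1)^{-r}}{b(x)}\quad(0<x\le z\le m).
\end{equation}
\end{lemma}

\begin{proof}
The function $\ln b$ is symmetric about $k/2$. Since $1/t<(\ln\Gamma)''(t)<1/(t-1)$ for $t>1$, we have $(\ln b)''\le-2/k$ on $[0,k]$ and $(\ln b)''\ge-6/k$ on $[k/4,3k/4]$. Together with $b(0)=1$ and $c_k\ge2^{k/2}$, this gives~\eqref{b1} and~\eqref{b2}. Inequality~\eqref{b3} follows from $|(\ln b)'|\le\ln k+C$.

Next, $b(x)\le Cb(z)$ for $0\le x\le z\le m$. This proves~\eqref{b4} if $z\le3x$ or $k<8$. For $k\ge8$ and $0\le u\le2m/3$ we have $(\ln b)'(u)\ge\ln\frac{k-u+1}{u+1}\ge\ln\frac32$. Hence $b(x)\le C(2/3)^{z/3}b(z)$ if $z>3x$, and~\eqref{b4} follows again.
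\end{proof}

Let $\gamma_i=(-1)^i\binom k{m+i}/c_k$ for $-m\le i\le k-m$. Then $\gamma_0=1$, and~\eqref{b1} gives, for every $q>0$,
\begin{equation}\label{gam}
|\gamma_i|\le Ce^{-i^2/k},\qquad \sum_i|\gamma_i|^q\le C_q\sqrt k,\qquad \sum_i|i|\,|\gamma_i|^q\le C_qk .
\end{equation}
Let $I$ be a compact interval or $\R$, and let $f\in C(I)$. Put
$$
S_tf(x)=\sum_i\gamma_if(x+it)=\frac{(-1)^m}{c_k}\D_t^kf(x-mt),\qquad R_tf=f-S_tf .
$$
Under an integral sign, $S_tf(y)$ is read as zero if one of its nodes is outside $I$. For $\tau>0$ let $I_\tau=\{x:[x-8m\tau,x+8m\tau]\subset I\}$. For $x\in I_\tau$ define
$$
M_\tau f(x)=\text{the median of the function }t\mapsto R_tf(x)\text{ on }[\tau,4\tau].
$$
The median of a continuous function on an interval is unique and is $1$-Lipschitz with respect to the uniform norm. Hence $M_\tau f$ is continuous. Moreover, $M_\tau(f+P)=M_\tau f+P$ for $P\in\mathcal P_{k-1}$.

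\begin{lemma}\label{median}
$(i)$ For every $p>0$ we have on $I_\tau$
\begin{equation}\label{m1}
|f-M_\tau f|^p\le\frac1\tau\int_\tau^{4\tau}|S_tf|^p\,dt,\qquad
|M_\tau f|^p\le\frac1\tau\int_\tau^{4\tau}|R_tf|^p\,dt .
\end{equation}

$(ii)$ Let $0<q\le1$ and $h\ge0$, and let all the nodes $x+jh$, $-m\le j\le k-m$, lie in $I_\tau$. Then
\begin{equation}\label{m2}
\begin{split}
|S_hM_\tau f(x)|^q\le{}&\frac C{\tau^2}\sum_j\sum_{i\ne0}\frac{|\gamma_i\gamma_j|^q}{|i|}
\int_\tau^{4\tau}\!\!\int_{|y-x-jh|\le4|i|\tau}|S_tf(y)|^q\,dy\,dt\\
&+\frac{Ck}{\tau^2}\sum_{i\ne0}\frac{|\gamma_i|^q}{i^2}
\int_{h-\tau}^{h+\tau}\!\!\int_{|y-x|\le3|i|\tau}|S_tf(y)|^q\,dy\,dt .
\end{split}
\end{equation}
In particular,
\begin{equation}\label{m3}
|S_hM_\tau f(x)|^q\le\frac{Ck^2}{\tau^2}\int_{|t|\le h+4\tau}\int_{|y-x|\le m(h+4\tau)}|S_tf(y)|^q\,dy\,dt .
\end{equation}
\end{lemma}

\begin{proof}
On at least half of an interval, the absolute value of a function is no smaller than that of its median. This gives~\eqref{m1}.

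Write $G=M_\tau f$, and let $e(x)$ be the mean of $|R_tf(x)-G(x)|^q$ over $t\in[\tau,4\tau]$. For each $t$, the inequality $|R_tf(x)-G(x)|\le|R_tf(x)-R_sf(x)|$ holds for at least half of all $s\in[\tau,4\tau]$. Since $R_s$ and $R_t$ commute,
$$
R_sf-R_tf=R_sS_tf-R_tS_sf .
$$
The operator $R_s$ has no term with $i=0$. Therefore
\begin{equation}\label{m4}
\begin{split}
e(x)&\le\frac4{9\tau^2}\sum_{i\ne0}|\gamma_i|^q\int_\tau^{4\tau}\!\!\int_\tau^{4\tau}|S_tf(x+is)|^q\,ds\,dt\\
&\le\frac1{\tau^2}\sum_{i\ne0}\frac{|\gamma_i|^q}{|i|}\int_\tau^{4\tau}\!\!\int_{|y-x|\le4|i|\tau}|S_tf(y)|^q\,dy\,dt .
\end{split}
\end{equation}

Now let $2\tau\le s\le3\tau$ and $|u|\le\tau/m$. Summing the numbers $\gamma_i\gamma_jf(x+jh+is+iju)$, $i\ne0$, in both orders, we obtain
$$
S_hG(x)=\sum_j\gamma_j\,(G-R_{s+ju}f)(x+jh)-\sum_{i\ne0}\gamma_i\,S_{h+iu}f(x+is).
$$
Apply the $q$-triangle inequality and average over $(s,u)$. For fixed $u$, the step $s+ju$ runs over one third of $[\tau,4\tau]$. Hence the $j$th term of the first sum contributes at most $3|\gamma_j|^qe(x+jh)$, which is estimated by~\eqref{m4}. In the second sum substitute $y=x+is$, $t=h+iu$, with Jacobian $i^2$. This proves~\eqref{m2}, and~\eqref{m3} follows by enlarging the domains of integration.
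\end{proof}

\begin{proof}[Proof of Theorem~\ref{thT}]
By density we may assume that $f$ is continuous. Since $\w_{k+1}\le2^{1/p}\w_k$, we may assume that $k=2m$. Rescale the variable so that $\alpha/n$ becomes $1$. The polynomials of degree less than $n$ are then those whose frequencies $\xi$ satisfy $|\xi|<\alpha$. Write $\w=\w_k(f,1)_p$, $\beta=2\sin(\alpha/2)$ and $\theta=1-1/k$, and put
$$
G=M_{1/(4k)}f,\qquad v=\frac{c_k}\theta\int_0^\theta S_hG\,dh,\qquad v^*(x)=\max_{|y-x|\le1}|v(y)| .
$$
Integrating~\eqref{m1} and~\eqref{m3} over a period, we get
\begin{equation}\label{t1}
\|f-G\|_p\le C\w/c_k\le Ck\beta^{-k}\w,\qquad \|v^*\|_p\le Ck^{5/p}\w .
\end{equation}

The Fourier coefficients of $v$ are those of $G$ multiplied by
\begin{equation}\label{t2}
\kappa(\xi)=\frac1\theta\int_0^\theta\Big(2\sin\frac{\xi h}2\Big)^kdh
=c_k+c_k\sum_{i\ne0}\gamma_i\frac{\sin(i\theta\xi)}{i\theta\xi}.
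\end{equation}
Let $|\xi|\ge\theta\alpha$ and $\rho=\max_{0\le h\le\theta}|2\sin(\xi h/2)|$. Then $\rho\ge\theta^2\beta$, so $\rho^k\ge\beta^k/16$. The integral in~\eqref{t2}, with the concavity of the sine on $[0,\pi/2]$ and periodicity, gives
$$
\kappa(\xi)\ge\frac{\rho^k}{2(k+1)},\qquad |\kappa^{(l)}(\xi)|\le C_{l,\alpha}k^l\rho^k .
$$
For $|\xi|\ge2\pi$ we also have $\kappa(\xi)\ge c_k/2$, and the sum in~\eqref{t2} gives $|(\kappa-c_k)^{(l)}(\xi)|\le C_lc_kk^{l+1}/|\xi|$.

Take a smooth even function $\eta$ which is $0$ for $|\xi|\le\theta\alpha$ and $1$ for $|\xi|\ge\alpha$, with $|\eta^{(l)}|\le C_{l,\alpha}k^l$. Let $r=\lfloor1/p\rfloor+1$. By the above estimates,
$$
\Big|\Big(\frac\eta\kappa-\frac1{c_k}\Big)^{(l)}(\xi)\Big|\le\frac{Ck^{2r+2}\beta^{-k}}{1+|\xi|},\qquad 0\le l\le r,\quad\xi\in\R .
$$
By Plancherel's theorem, $\eta/\kappa-1/c_k$ is the Fourier transform of a real function $K$ such that
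$$
\|K\|_{L_1[j,j+1]}\le Ck^{2r+2}\beta^{-k}(1+|j|)^{-r},\qquad j\in\mathbb Z .
$$
The Fourier coefficients of $G-v/c_k-K*v$ are those of $G$ multiplied by $1-\eta$. So this function is a polynomial of degree less than $n$. Since $|K*v(x)|\le\sum_j\|K\|_{L_1[j,j+1]}v^*(x-j)$ and $rp>1$,
$$
\widetilde E_{n-1}(G)_p\le\|v/c_k+K*v\|_p\le Ck^{2r+2}\beta^{-k}\|v^*\|_p .
$$
It remains to use~\eqref{t1} and $2r+2+5/p\le11/p$.
\end{proof}

As an application, the constants in simultaneous approximation decay exponentially with the order of the modulus.

\begin{corollary}
Let $0<p<1$ and $r,k,n\in\N$. Suppose that $f^{(r-1)}$ is absolutely continuous on $\T$ and that $T_n$ is a polynomial of degree at most $n$ with $\|f-T_n\|_p=\widetilde E_n(f)_p$. Then
\begin{multline*}
n^r\|f-T_n\|_p+\|f^{(r)}-T_n^{(r)}\|_p\\
\le C_{p,r}\frac{k^{11/p}}{2^k}\bigg(\w_k\Big(f^{(r)},\frac\pi n\Big)_p
+n^{1-\frac1p}\Big(\int_0^{\pi/n}\frac{\w_k(f^{(r)},t)_p^p}{t^{2-p}}\,dt\Big)^{\frac1p}\bigg).
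\end{multline*}
\end{corollary}

\begin{proof}
By~\cite[Theorems 2.1 and 2.3]{Ko}, the left-hand side is at most
$$
C_{p,r}\bigg(\widetilde E_n(f^{(r)})_p+n^{1-\frac1p}\Big(\sum_{\nu>n}\nu^{-p}\widetilde E_\nu(f^{(r)})_p^p\Big)^{\frac1p}\bigg).
$$
Apply~\eqref{eqT} with $\alpha=\pi$, and compare the $\nu$th term with the integral over $[\pi/(\nu+1),\pi/\nu]$.
\end{proof}

\subsection{Sharpness in the periodic case}

\begin{proposition}\label{sharpT}
For all $k$ and $n$, the factor in front of the modulus in~\eqref{eqT} cannot be smaller than $\frac12(2\sin\frac\alpha2)^{-k}$.
\end{proposition}

\begin{proof}
Let $f(x)=\cos nx$, and let $T$ have degree less than $n$. Then $e^{inx}(f-T)(x)$ is an algebraic polynomial in $e^{ix}$ with constant term $1/2$. By subharmonicity, $\|f-T\|_p\ge(2\pi)^{1/p}/2$. On the other hand, $\w_k(f,\alpha/n)_p\le(2\pi)^{1/p}(2\sin\frac\alpha2)^k$.
\end{proof}

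Hence the best constants tend to zero exponentially if $\alpha>\pi/3$, and they grow exponentially if $\alpha<\pi/3$. We do not know the exact power of $k$.

\section{Algebraic polynomials. Non-periodic moduli of large order}

\subsection{The Whitney and Jackson inequalities}

Let $\mathcal E_{k,n}(f)_p$ be the distance in $L_p[0,1]$ from $f$ to the functions that belong to $\mathcal P_{k-1}$ on each interval $((j-1)/n,j/n)$. No continuity is required at the knots. The following theorem is the main result of the paper.

\begin{theorem}\label{thA}
Let $0<p<\infty$ and $N>0$. Then for all $f\in L_p[0,1]$ and $k\in\N$
\begin{align}
E_{k-1}(f)_p&\le(1+Ck^{-N})\,\w_k(f,1/k)_p,\label{A1}\\
E_n(f)_p&\le(1+Ck^{-N})\,\w_k(f,67/n)_p,&& n\ge k,\label{A2}\\
\mathcal E_{k,n}(f)_p&\le(1+Ck^{-N})\,\w_k(f,1/(kn))_p,&& n\ge1,\label{A3}
\end{align}
where $C$ depends only on $p$ and $N$.
\end{theorem}

We have not tried to optimize the number $67$. The proof needs three lemmas. The first is the Jackson inequality of Ditzian and Totik~\cite[Theorems 2.1.1 and 7.2.1]{DT}, transferred to $[0,L]$.

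\begin{lemma}\label{DT}
If $\Psi\in C^r[0,L]$ and $n>r$, then some $Q\in\mathcal P_n$ satisfies
$$
\max_{[0,L]}|\Psi-Q|\le C_rn^{-r}\max_{0\le x\le L}\big(x(L-x)\big)^{r/2}|\Psi^{(r)}(x)| .
$$
\end{lemma}

The second lemma says that a function with bounded differences is smooth up to an exponentially small error. It is essential that the powers of $k$ in it do not depend on the order $r$ of the derivative.

\begin{lemma}\label{unif}
Let $k\ge4$ and $G\in C[0,k]$, and suppose that $|\D_h^kG(x)|\le1$ whenever the difference is defined. For $0<s\le1$, let $P_s\in\mathcal P_{k-1}$ have the same integral as $G$ over each interval $[(j-1)s,js]$, $1\le j\le k$. Then for all $r\ge0$
\begin{equation}\label{u1}
|(P_s-P_1)^{(r)}(x)|\le C_rk^4s^{-r-1},\qquad|x|\le s/4 .
\end{equation}
Moreover, there is $\vp\in C^\infty(0,\infty)$, vanishing on $[m,\infty)$, such that for $0<x\le m$ and $r\ge0$
\begin{equation}\label{u2}
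|G(x)-P_1(x)-\vp(x)|\le\frac{Ck^3}{c_k},\qquad
|\vp^{(r)}(x)|\le\frac{C_rk^3\min(x,1)^{-r-1}}{b(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi_j(s)=(-1)^j\binom kj(G-P_s)(js)$. The mean of $G-P_s$ between any two different nodes $is$ and $js$ is zero. Hence
$$
\Phi_j(s)=\int_0^1\D_{ts}^kG\big((1-t)js\big)\,dt,\qquad\text{and so}\qquad|\Phi_j(s)|\le1 .
$$
Let
$$
\Lambda(z)=z\prod_{j=1}^k\Big(1-\frac zj\Big)=\frac{\sin\pi z}{\pi b(z)},\qquad
\Lambda_j(z)=\frac{j\Lambda(z)}{j-z}.
$$
Note that $\Lambda'(j)=(-1)^j/b(j)$. Let $F$ be a primitive of $G$, and let $F_s\in\mathcal P_k$ interpolate $F$ at $0,s,\dots,ks$. Then $P_s=F_s'$. Differentiating $F_s(js)=F(js)$ in $s$, we find $(\partial_sF_s)(js)=j(G-P_s)(js)$. By Lagrange's formula, $\partial_sF_s(x)=-\sum_{j=1}^k\Phi_j(s)\Lambda_j(x/s)$. Therefore
\begin{equation}\label{u3}
P_s(x)-P_1(x)=\int_s^1\sum_{j=1}^k\Phi_j(t)\Lambda_j'(x/t)\,\frac{dt}t,\qquad x\in\R .
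\end{equation}
We apply Cauchy's estimates on discs of radius $1/4$, using $|\Gamma(z)|\le\Gamma(\operatorname{Re}z)$ for $\operatorname{Re}z>0$ and~\eqref{b3}. This gives
\begin{equation}\label{u4}
\sum_{j=1}^k|\Lambda_j^{(r)}(z)|\le\frac{C_rk^3}{b(z)},\qquad-1/4\le z\le k .
\end{equation}
Now~\eqref{u1} follows from~\eqref{u3}, \eqref{u4} and~\eqref{b3}.

Let $\zeta$ be a translate of a fixed smooth function, with $\zeta(z)=1$ for $z\le m-1$ and $\zeta(z)=0$ for $z\ge m$. Define
$$
\vp(x)=\int_0^1\sum_{j=1}^k\Phi_j(t)\,(\zeta\Lambda_j')(x/t)\,\frac{dt}t .
$$
For $0<x\le m$ take $s=x/m$. Then $|G(x)-P_s(x)|=|\Phi_m(s)|/c_k\le1/c_k$. The integral in~\eqref{u3} differs from $\vp(x)$ only where $m-1\le x/t\le m$. So~\eqref{u4} gives the first estimate in~\eqref{u2}. Finally, writing $1/t=z/x$, we obtain
$$
|\vp^{(r)}(x)|\le C_rk^3\max_{x\le z\le m}\frac{(z/x)^{r+1}}{b(z)},
$$
and~\eqref{b4} gives the second estimate.
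\end{proof}

The polynomial $P_1$ is defined symmetrically with respect to $x\mapsto k-x$. Hence the mirror image of~\eqref{u2} holds on $[k-m,k)$ with the same $P_1$.

We now pass to $L_p$. From here on $q=\min(p,1)$ and $k$ is large. The letter $A$ denotes exponents that may increase from line to line but do not depend on $k$ or $f$. Let
\begin{equation}\label{norm}
f\in C[0,k],\qquad\int_0^1\|\D_h^kf\|_p^p\,dh\le1 .
\end{equation}
Put $a=8mk^{-3}$ and $G=M_{k^{-3}}f\in C[a,k-a]$. By~\eqref{m1} and~\eqref{m3}, with H\"older's inequality if $p>1$,
\begin{equation}\label{G}
\|f-G\|_{L_p[a,k-a]}\le k^A/c_k,\qquad|\D_h^kG(x)|\le k^A
\end{equation}
for all differences with nodes in $[a,k-a]$. We apply Lemma~\ref{unif} to $k^{-A}G$ on the intervals $[a,a+ks]$, $0<s\le1-2a/k$, after an affine change of variable. Thus $P_s$ now denotes the polynomial with the same integrals as $G$ over the $k$ equal parts of $[a,a+ks]$. We write $P$ for the polynomial that belongs to the whole interval $[a,k-a]$. From~\eqref{u2}, its mirror image, \eqref{b2} and~\eqref{G}, we get
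\begin{equation}\label{mid}
\|f-P\|_{L_p[k/4,\,3k/4]}\le k^A2^{-k/4}.
\end{equation}

The third lemma deals with an endpoint, and here no power of $k$ is lost.

\begin{lemma}\label{end}
Let $0<p<\infty$, $N>0$ and $k\ge k_0(p,N)$. There is a probability measure $\mu$ on $(0,1/25]$, depending only on $p$, $N$, $k$, and having density at most $C_{p,N}$, with the following property. If $f$ and $G$ satisfy~\eqref{norm} and~\eqref{G}, and if $L\ge k$, then on $[0,L]$
$$
(f-P)\one_{[0,k/2]}=Q+e+e' .
$$
Here $Q$ is a polynomial of degree at most $L-1$, the function $e$ vanishes outside $[0,1]$, and
\begin{equation}\label{e0}
\|e\|_p^p\le\int\!\!\int_0^{k/4}|\D_h^kf(x)|^p\,dx\,d\mu(h)+k^{-N},\qquad\|e'\|_{L_p[0,L]}\le k^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=k^{-2/3}$ and fix $0<\sigma\le1/100$. Only finitely many values of $\sigma$, determined by $N$, will be used. So $A$, $C$ and $k_0$ are allowed to depend on $p$, $N$ and $\sigma$. Call a function $\psi$ on $[0,\delta]$ \emph{tame} if $|\psi^{(r)}|\le C_rk^A$ for all $r\ge0$, with $A$ independent of $r$. Call a function \emph{negligible} if its $L_p$ norm is at most $Ck^{-N-1}$.

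Let $\sigma\le h\le4\sigma$, $s=h(1+1/k)$ and $z(u)=(u-a)/s$. All estimates below are uniform in $h$. For $0\le x\le\delta$,
\begin{equation}\label{e1}
(f-P)(x)=\D_h^kf(x)+(P_s-P)(x)-\sum_{j=1}^k(-1)^j\binom kj(f-P_s)(x+jh).
\end{equation}
The term $P_s-P$ is tame by~\eqref{u1}. For large $k$, the numbers $z_j=z(x+jh)$, $1\le j\le k$, satisfy
$$
1/2\le z_j\le k-1/2,\qquad|z_j-j|\le2 .
$$

\emph{Step 1: the non-central terms.}
Call $j$ central if $|j-k/2|\le\sqrt{Dk\ln k}$, where $D$ will be fixed in a moment. If $j$ is not central, we use~\eqref{u2} on $[a,a+ks]$, or its mirror image, together with~\eqref{G}. This splits $(f-P_s)(x+jh)$ into two parts. The $r$th derivative of the first is at most $C_rk^A/b(z_j)$, and the $L_p[0,\delta]$ norm of the second is at most $k^A/c_k$.

After multiplication by $\binom kj$, the first part is tame by~\eqref{b3}. The second has norm at most $Ck^{A-D}$ by~\eqref{b1}, and this $A$ does not depend on $D$. Fix $D$ so large that the sum of all second parts is negligible.

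\emph{Step 2: the central terms.}
For central $j$ the point $x+jh$ lies in $K=[k\sigma/3,3k\sigma]$. Put $\tau=\sigma/100$, and let $\nu$ be a fixed smooth probability density supported in $[2\tau,3\tau]$. On $K$ define
$$
f^\circ=\int R_tM_\tau f\;\nu(t)\,dt,\qquad
g=f-f^\circ=(f-M_\tau f)+\int S_tM_\tau f\;\nu(t)\,dt .
$$
These functions do not depend on $h$.

To estimate $g$, take in~\eqref{m2} the supremum over the steps in $[2\tau,3\tau]$ and integrate over $K$. All steps $t$ on the right-hand side then lie in $[\tau,4\tau]$. In the first sum $|y-x|\le4(|i|+|j|)\tau$, and in the second $|y-x|\le3|i|\tau$. By~\eqref{gam},
$$
\sum_j\sum_{i\ne0}|\gamma_i\gamma_j|^q\,\frac{|i|+|j|}{|i|}+k\sum_{i\ne0}\frac{|\gamma_i|^q}{|i|}\le Ck\ln k .
$$
All the nodes involved are within $11m\tau$ of $K$, and hence in $[1,k/4]$. Together with~\eqref{m1} this yields
\begin{equation}\label{e2}
c_k^q\int_K|g|^q\le Ck\ln k\cdot U(\tau),\qquad
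U(\tau):=\frac1{3\tau}\int_\tau^{4\tau}\!\!\int_1^{k/4}|\D_t^kf(y)|^q\,dy\,dt .
\end{equation}

Next we show that $\binom kj(f^\circ-P_s)(x+jh)$ is tame for central $j$. Write $w=z(u)-k/2$. By~\eqref{u2}, its mirror image, \eqref{b2} and~\eqref{G},
$$
\big\|e^{-3w^2/k}(f-P_s)\big\|_{L_q(|w|\le k/4)}\le k^A/c_k .
$$
We have $f^\circ-P_s=(f-P_s)^\circ$. The value of this function at $x+jh$ involves only points within $7m\tau$ of $x+jh$, and there $|w|\le k/4$. A shift of $u$ by $it$, $0\le t\le4\tau$, changes $w$ by at most $|i|/25$. Moreover,
$$
3(|w|+|i|/25)^2\le6w^2+i^2,\qquad 6(|w|+|i|/25)^2\le12w^2+i^2 .
$$
Since $|\gamma_i|\le Ce^{-i^2/k}$, the second inequality in~\eqref{m1} gives
$$
|M_\tau(f-P_s)(u)|\le k^Ae^{6w^2/k}/c_k
$$
for $u$ within $3m\tau$ of $x+jh$. In the integrals $\int M_\tau(f-P_s)(u+it)\nu(t)\,dt$, $i\ne0$, the derivatives in $u$ can be moved to $\nu$. Hence
$$
|(f^\circ-P_s)^{(r)}(u)|\le C_rk^Ae^{12w^2/k}/c_k,\qquad u=x+jh .
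$$
At these points $|w|\le\sqrt{Dk\ln k}+2$, so the exponential is bounded by a fixed power of $k$. This proves the claim.

Now~\eqref{e1} takes the form
\begin{equation}\label{e3}
f-P=\D_h^kf-g_h+\text{tame}+\text{negligible}\quad\text{on }[0,\delta],
\end{equation}
where
$$
g_h(x)=\sum_{j\text{ central}}(-1)^j\binom kj\,g(x+jh).
$$

\emph{Step 3: the choice of $\mu$.}
We show that
\begin{equation}\label{e4}
f-P=e_*+\psi+\text{negligible}\quad\text{on }[0,\delta],
\end{equation}
where $\psi$ is tame and $e_*$ obeys the first bound in~\eqref{e0}.

Let $p\ge1$. Take $\sigma=1/100$, and let $\mu$ have a fixed smooth density supported in $[\sigma,4\sigma]$. By their construction, the terms of~\eqref{e3} are continuous in $h$, and we integrate them against $\mu$. The function $\int g_h\,d\mu(h)$ is tame, because its derivatives fall on the density and $c_k\int_K|g|\le k^A$ by~\eqref{e2}. So~\eqref{e4} holds with $e_*=\int\D_h^kf\,d\mu(h)$, and Jensen's inequality gives the required bound.

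Let $p<1$, so that $q=p$. Now we have to select a single step. Central indices satisfy $j\ge k/3$. Therefore~\eqref{gam} and~\eqref{e2} give
$$
\frac1{3\sigma}\int_\sigma^{4\sigma}\!\!\int_0^\delta|g_h|^p\,dx\,dh
\le\frac{C\delta}k\sum_j\binom kj^p\int_K|g|^p
\le C\delta\sqrt k\ln k\cdot U(\tau)\le\varepsilon U(\tau),
$$
where $\varepsilon=k^{-1/7}$. Consequently, for some $h\in[\sigma,4\sigma]$, relation~\eqref{e4} holds with $e_*=\D_h^kf-g_h$, and
\begin{equation}\label{e5}
\|e_*\|_p^p\le V(\sigma)+\varepsilon U\Big(\frac\sigma{100}\Big),\qquad
V(\sigma):=\frac1{3\sigma}\int_\sigma^{4\sigma}\!\!\int_0^\delta|\D_t^kf(x)|^p\,dx\,dt .
\end{equation}
The quantities $U$ and $V$ involve disjoint sets of base points. So the error made at one scale can be charged to the unused part of the modulus at the next scale.

Fix an integer $l_0\ge7(N+1)$, and put
$$
\sigma_l=100^{-l-1},\qquad\lambda_l=\varepsilon^l/(1+\varepsilon+\dots+\varepsilon^{l_0-1}).
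$$
Choose $l\in\{0,\dots,l_0-1\}$ for which the bound~\eqref{e5} with $\sigma=\sigma_l$ is smallest. Since $\varepsilon\lambda_l=\lambda_{l+1}$,
$$
\|e_*\|_p^p\le\sum_{l<l_0}\lambda_l\big(V(\sigma_l)+\varepsilon U(\sigma_{l+1})\big)
\le\sum_{l<l_0}\lambda_l\big(V(\sigma_l)+U(\sigma_l)\big)+\varepsilon^{l_0}U(\sigma_{l_0}).
$$
By~\eqref{norm}, $U(\sigma_{l_0})\le C$. We have obtained the required bound, with $\mu$ equal to the mixture of the uniform distributions on $[\sigma_l,4\sigma_l]$, $l<l_0$, with weights $\lambda_l$.

\emph{Step 4: absorbing the smooth terms.}
Let $\vp$ be the smooth part of $G-P$ given by~\eqref{u2} for the whole interval $[a,k-a]$, regarded as a function of $x$. Then $f-P-\vp$ is negligible on $[\delta/2,k/2]$, and $\vp$ is negligible on $[k/2,\infty)$. Take a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\delta/2]$, $\chi=0$ on $[\delta,\infty)$ and $|\chi^{(r)}|\le C_r\delta^{-r}$. Put
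$$
e=\chi e_*,\qquad\Psi=\chi\psi+(1-\chi)\vp .
$$
By~\eqref{e4}, the function $(f-P)\one_{[0,k/2]}-e-\Psi$ is negligible on $[0,L]$.

By~\eqref{u2} and~\eqref{b2}, $|\Psi^{(r)}(x)|$ is at most $C_rk^A\max(x,\delta)^{-r-1}$ for $x\le1$, and at most $C_rk^A2^{-x}$ for $x\ge1$. Thus
$$
x^{r/2}|\Psi^{(r)}(x)|\le C_rk^A\delta^{-r/2},\qquad x\ge0,
$$
with $A$ independent of $r$. Lemma~\ref{DT} gives a polynomial $Q$ of degree at most $L-1$ such that
$$
\max_{[0,L]}|\Psi-Q|\le C_rk^A(L\delta)^{-r/2}\le C_rL^{A-r/6}.
$$
If $r\ge6(A+N+1+1/p)$, then $\Psi-Q$ is negligible on $[0,L]$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
For each fixed $k$ the three inequalities are known to hold with a constant $C(p,k)$; see~\cite{DL} for $p\ge1$ and~\cite{St}, \cite{DLY}, \cite{Os} for $p<1$. So let $k$ be large, and let $\mu$ be given by Lemma~\ref{end} with $N'=(N+1)/q$ in place of $N$. We shall prove that for $L\ge k$ and $f\in L_p[0,L]$
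\begin{equation}\label{avg}
E_n(f)_p^p\le\int\|\D_h^kf\|_p^p\,d\mu(h)+k^{-N}\int_0^1\|\D_h^kf\|_p^p\,dh,
\end{equation}
where $n=k-1$ if $L=k$, and $n=\lfloor67L\rfloor$ if $L>k$.

This is enough. After rescaling, the case $L=k$ gives~\eqref{A1}, and hence~\eqref{A2} for $n\le67k$. The choice $L=n/67$ gives~\eqref{A2} for $n>67k$. Since $\mu$ does not depend on $f$, the inequalities~\eqref{avg} for adjacent intervals of length $k$ can be added, and this gives~\eqref{A3}.

In proving~\eqref{avg} we may assume that $f$ is continuous and that $\int_0^1\|\D_h^kf\|_p^p\,dh=1$. Put $J=\lceil4(L-k)/k\rceil$, $a_l=lk/4$ for $0\le l<J$, and $a_J=L-k$. Let $\Pi_l$ be the polynomial $P$ constructed above for the restriction of $f$ to $[a_l,a_l+k]$. Let $\Omega_l^p$ be the integral in~\eqref{norm} for this restriction. Then $\sum_l\Omega_l^p\le6$. By~\eqref{mid} and homogeneity,
\begin{equation}\label{p1}
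\|f-\Pi_l\|_{L_p[a_l+k/4,\,a_l+3k/4]}\le k^A2^{-k/4}\Omega_l .
\end{equation}
Define
$$
y_l=\frac{a_{l-1}+a_l+k}2,\qquad
\Pi=\Pi_0+\sum_{l=1}^J(\Pi_l-\Pi_{l-1})\one_{(y_l,L]} .
$$
By~\eqref{p1}, the norm of $f-\Pi$ on $[k/2,L-k/2]$ is at most $k^A2^{-k/4}$.

Apply Lemma~\ref{end} to $(f-\Pi_0)\one_{[0,k/2]}$. Its hypotheses are invariant under reflection, so it also applies to $(f-\Pi_J)\one_{[L-k/2,L]}$. We obtain
$$
f=\Pi+Q+e_0+e_1+e',\qquad\deg Q\le L-1,\qquad\|e'\|_p\le Ck^{-N'},
$$
where $e_0$ and $e_1$ have disjoint supports. For $h\le1/25$, the sets of base points used at the two ends, $[0,k/4]$ and $[L-kh-k/4,L-kh]$, are also disjoint. Hence
$$
\|e_0+e_1\|_p^p\le\int\|\D_h^kf\|_p^p\,d\mu(h)+2k^{-N'}\le C,
$$
where the last step uses the bound on the density of $\mu$. It follows that
\begin{equation}\label{p2}
\|f-\Pi-Q\|_p^p\le\int\|\D_h^kf\|_p^p\,d\mu(h)+Ck^{-N-1}.
\end{equation}
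If $L=k$, then $\Pi+Q\in\mathcal P_{k-1}$, and~\eqref{avg} follows.

Let $L>k$. We replace the indicators in $\Pi$ by polynomials in the usual way (cf.~\cite{DLY}), keeping track of $k$. Take an odd integer $M$ with $32L/k\le M\le32L/k+2$, and put
$$
Z(u)=\frac{\sin(M\arcsin u)}{Mu},\qquad
\Theta(u)=\int_{-1}^uZ^{2k}\Big/\int_{-1}^1Z^{2k}.
$$
Then $Z\in\mathcal P_{M-1}$, $|Z(u)|\le1/(M|u|)$ on $[-1,1]$, and $Z(u)\ge2/\pi$ for $|u|\le1/M$. Therefore
\begin{equation}\label{p3}
|\Theta(u)-\one_{(0,1]}(u)|\le\min\Big\{1,\Big(\frac2{M|u|}\Big)^{2k-1}\Big\},\qquad|u|\le1 .
\end{equation}
The polynomial
$$
\Pi^*(x)=\Pi_0(x)+\sum_{l=1}^J(\Pi_l-\Pi_{l-1})(x)\,\Theta\Big(\frac{x-y_l}L\Big)
$$
has degree at most $2k(M-1)+k\le67L$.

Let $d_l$ be the maximum of $|\Pi_l-\Pi_{l-1}|$ for $|x-y_l|\le k/8$. By~\eqref{p1} and Nikolskii's inequality $\max_I|Y|\le C_p(k^2/|I|)^{1/p}\|Y\|_{L_p(I)}$, $Y\in\mathcal P_k$ (see~\cite[Ch.~4]{DL}),
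$$
d_l\le k^A2^{-k/4}(\Omega_{l-1}+\Omega_l).
$$
For $|x-y_l|\ge k/8$, Chebyshev's growth estimate gives $|(\Pi_l-\Pi_{l-1})(x)|\le d_l(16|x-y_l|/k)^{k-1}$. Combining this with~\eqref{p3}, we get
$$
|\Pi-\Pi^*|\le\sum_ld_lv_l,\qquad v_l(x)=\min\Big\{1,\Big(\frac k{8|x-y_l|}\Big)^k\Big\}.
$$
Here $\int_\R v_l^q\le Ck$ as soon as $kq\ge2$. Also $\sum_lv_l\le C$, because $y_{l+1}-y_l\ge k/8$. Hence $\|\Pi-\Pi^*\|_p^p\le Ck\sum_ld_l^p$, which is exponentially small in $k$, uniformly in $L$. So~\eqref{p2} remains true with $\Pi^*$ in place of $\Pi$. This proves~\eqref{avg}.
\end{proof}

\subsection{Sharpness in the non-periodic case}

The next proposition supplies the lower bound in~\eqref{main}. It also shows that for $p<1$ the factor in~\eqref{A1} and~\eqref{A2} cannot be replaced by $1$.

\begin{proposition}\label{sharpA}
Let $0<p<\infty$, $k\in\N$ and $n\ge k-1$. Then
$$
\sup_{f\in L_p[0,1]\setminus\mathcal P_{k-1}}\frac{E_n(f)_p}{\w_k(f,1/k)_p}\ge1,
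$$
and the inequality is strict if $p<1$.
\end{proposition}

\begin{proof}
Take $f(x)=e^{-\lambda x}$ and let $\lambda\to\infty$. For $0<h\le1/k$,
\begin{equation}\label{s1}
p\lambda\,\|\D_h^kf\|_p^p=(1-e^{-\lambda h})^{kp}\,\big(1-e^{-p\lambda(1-kh)}\big).
\end{equation}
In particular, $\w_k(f,1/k)_p\le\|f\|_p$. Since $\mathcal P_n$ is finite-dimensional, a best approximant of $f$ has uniform norm $O(\|f\|_p)$. Its $L_p$ norm on $[0,\lambda^{-1/2}]$ is therefore $o(\|f\|_p)$, whereas that of $f$ is $(1-o(1))\|f\|_p$. This proves the first assertion.

Let $p<1$ and $h_0=p/(1+pk)$, so that $p(1-kh_0)=h_0$. Using the first factor in~\eqref{s1} for $h\le h_0$ and the second for $h\ge h_0$, we get
\begin{equation}\label{s2}
p\lambda\,\w_k(f,1/k)_p^p\le1-pe^{-\lambda h_0}.
\end{equation}
Fix $x_0<1$ with $px_0>h_0$. Let $Q\in\mathcal P_n$ be nonzero, and write $\max_{[0,1]}|Q|=e^{-\lambda y}$. If $y\ge x_0$, then $\|f-Q\|_p^p\ge\|f\|_p^p-e^{-p\lambda x_0}$.

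Suppose that $y<x_0$. For $x\le y$ we have $|Q|\le f$, and so $|f-Q|^p\ge f^p-|Q|f^{p-1}$. For $x>y$ we use $|f-Q|^p\ge|Q|^p-f^p$. Integration gives
$$
\|f-Q\|_p^p-\|f\|_p^p\ge\int_{x_0}^1|Q|^p-\frac{e^{-p\lambda y}}\lambda\Big(\frac1{1-p}+\frac2p\Big).
$$
The last integral is at least $c\,e^{-p\lambda y}$ with $c=c(p,n,x_0)>0$. So the right-hand side is positive for large $\lambda$. In both cases we arrive at
$$
p\lambda\,E_n(f)_p^p\ge1-e^{-p\lambda}-p\lambda e^{-p\lambda x_0}.
$$
For large $\lambda$ this exceeds the right-hand side of~\eqref{s2}.
\end{proof}

\end{document}
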